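\documentclass[11pt,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{ut}{Theorem}
\newtheorem{up}[ut]{Proposition}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uobs}[ut]{Observation}
\theoremstyle{definition}
\newtheorem{ur}{Remark}
\newtheorem{ue}{Example}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Chaos in the plane forces indecomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an invariant continuum of a plane homeomorphism contains an indecomposable continuum whenever it carries a set that is chaotic in the sense of Devaney. For $C^{1+\alpha}$ diffeomorphisms, positive entropy on the continuum is enough. Both statements fail in $\mathbb R^3$.
\end{abstract}

\maketitle

\section{Introduction}

The continua that appear in chaotic planar systems tend to be indecomposable. Known explanations of this require some control over the shape of the continuum, or over the way the map folds it. Here we show that chaos on a subset of the continuum always produces an indecomposable subcontinuum.

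\subsection{Terminology}
A \textbf{continuum} is a non-empty compact connected metric space. A non-degenerate continuum is \textbf{indecomposable} if it is not the union of two proper subcontinua. A continuum with no indecomposable subcontinuum is \textbf{hereditarily decomposable}. A continuum is \textbf{Suslinian} if every family of pairwise-disjoint, non-degenerate subcontinua is countable. A \textbf{self-entwined ray} is the image of a continuous injection $r$ defined on $[0,\infty)$, such that $r[n,\infty)$ is dense in the image for every $n$.

Let $f$ be a homeomorphism. A set $X$ is \textbf{invariant} if $f[X]=X$. We write $\omega_f(x)$ for the set of limit points of the sequence $(f^n(x))_{n\geq0}$. An infinite compact invariant set $\Lambda$ is \textbf{chaotic} (in the sense of Devaney) if periodic points are dense in $\Lambda$ and $\Lambda=\omega_f(x)$ for some $x\in\Lambda$.

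\subsection{Motivation and main results}
Lipham \cite{lip1} proved that the closure of a self-entwined plane ray is never Suslinian. His motivating examples, the Plykin and Ikeda attractors, are presented there as having the much stronger property of indecomposability. The recurrence of a ray cannot account for this, because its closure may be hereditarily decomposable (Example \ref{e1}). Our main result shows that the dynamics can.

\begin{ut}\label{t1}
Let $f$ be a homeomorphism of $\mathbb R^2$ or $S^2$, and let $X$ be an invariant continuum. If $X$ contains a chaotic set, then $X$ contains an indecomposable continuum.
\end{ut}

The continuum $X$ need not be an attractor, and it may have infinitely many complementary domains. The map is not assumed to be smooth or to stretch any rectangle across itself. For smooth maps, chaos can be replaced with positive entropy.

\begin{ut}\label{t2}
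Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $\mathbb R^2$ or $S^2$, where $\alpha>0$, and let $X$ be an invariant continuum. If $f\restriction X$ has positive topological entropy, then $X$ contains an indecomposable continuum.
\end{ut}

Fans are hereditarily decomposable, and some of them admit chaotic homeomorphisms \cite{fans}. By Theorem \ref{t1}, no such homeomorphism extends to the plane, however the fan is embedded.

\subsection{Context and limitations}
Barge and Martin \cite{bm} found indecomposable continua in inverse limits of chaotic interval maps. Mouron \cite{mou} showed that a chainable continuum with a positive entropy homeomorphism contains an indecomposable continuum, and Darji and Kato \cite{dk} extended this to continua that are $G$-like for a finite graph $G$. Kato \cite{kat} reached the same conclusion for continuum-wise expansive homeomorphisms of plane continua. For arbitrary continua, Lipham \cite{lip2} recently proved that positive entropy or weak mixing rules out the Suslinian property.

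Closer to our setting, Barge \cite{bar} showed that the closure of an unstable manifold with homoclinic points is indecomposable, and Kennedy \cite{ken} mapped the closure of the entrainment set of a topological horseshoe onto an indecomposable continuum. Both results carry additional hypotheses. Curry's theorem on rays \cite{cur} requires a one-dimensional closure with finitely many complementary domains.

The proof of Theorem \ref{t1} has three parts. Section 3 gives a planar criterion for the existence of an indecomposable subcontinuum, suggested by the brambles of graph theory \cite{st}. Section 4 uses it to restrict the braiding of periodic points in a hereditarily decomposable continuum. The case division there is in the spirit of \cite{bar}, and the use of a minimal closed set follows \cite{kat}. Section 5 shows that the restriction passes from one periodic orbit to nearby ones. It borrows the method of transverse loops from Le Calvez and Tal \cite{lt1,lt2}, whose theory produces horseshoes somewhere on the sphere. Our task is to find the complexity inside $X$.

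Theorems \ref{t1} and \ref{t2} both fail for $C^\infty$ diffeomorphisms of $\mathbb R^3$ (Example \ref{e2}). We do not know whether weak mixing can replace chaos in Theorem \ref{t1}. Our arguments also leave open Kato's question of whether every non-degenerate continuum with an expansive homeomorphism, planar or not, contains an indecomposable continuum.

\section{Preliminaries}

\subsection{Continua}
We use boundary bumping, and the compactness of the space of subcontinua of a compact metric space, without further comment; see \cite{nad}.

\begin{up}\label{p3}
\textnormal{(a)} Every compact metric space of dimension at least $2$ contains an indecomposable continuum.

\textnormal{(b)} A continuum that maps onto an indecomposable continuum contains an indecomposable continuum.
\end{up}

Part (a) is due to Mazurkiewicz \cite{maz}. For (b), take a subcontinuum that is minimal among those mapped onto the target.

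\subsection{Isotopies and winding}
Let $g$ be an orientation-preserving homeomorphism of $S^2$. An \textbf{isotopy for $g$} is a path $I=(g_t)_{t\in[0,1]}$ of homeomorphisms from the identity to $g$. We let $\Fix(I)$ be the set of points fixed by every $g_t$, and put $\dom(I)=S^2\setminus\Fix(I)$. Any three fixed points of $g$ belong to $\Fix(I)$ for some $I$.

The \textbf{trajectory} of $z$ is the path $t\mapsto g_t(z)$. If $g^n(z)=z$, then the trajectories of $z,g(z),\ldots,g^{n-1}(z)$ form a \textbf{loop of $z$}, of length $n$.

Once a point $a\in\Fix(I)$ has been chosen, we regard $S^2\setminus\{a\}$ as the plane. We write $w(\Gamma,s)$ for the winding number of a loop $\Gamma$ about $s$, with $w(\Gamma,a)=0$. If $z\in\dom(I)$ is periodic and $s\in\Fix(I)$, then all loops of $z$ have winding numbers of the same sign about $s$. We denote this sign by $\sigma(z,s)\in\{-1,0,1\}$.

\subsection{Transverse foliations}
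An isotopy $I$ for $g$ is \textbf{maximal} if no fixed point of $g$ in $\dom(I)$ has a trajectory that is contractible in $\dom(I)$. Part (a) below is due to B\'eguin, Crovisier and Le Roux \cite{bcl}, and part (b) to Le Calvez \cite{lec}.

\begin{up}\label{p4}
\textnormal{(a)} For every isotopy $I_0$ for $g$, there is a maximal isotopy $I$ for $g$ such that $\Fix(I_0)\subset\Fix(I)$ and $I$ is homotopic to $I_0$ relative to $\Fix(I_0)$.

\textnormal{(b)} If $I$ is maximal, then $\dom(I)$ has an oriented topological foliation such that every trajectory in $\dom(I)$ is homotopic in $\dom(I)$, with fixed endpoints, to a positively transverse path.
\end{up}

A path is \textbf{positively transverse} if it locally crosses the leaves from left to right.

\subsection{The sphere with four marked points}
A loop in the complement of three points of $S^2$ is \textbf{peripheral} if it is freely homotopic to a power, possibly trivial, of a small circle around one of them. Let $\mathcal D$ be the group of maps $p\mapsto\pm p+v$ of $\mathbb R^2$, where $v\in\mathbb Z^2$. The quotient $\mathbb R^2/\mathcal D$ is a sphere, and the quotient map is branched over four points.

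\begin{up}\label{p5}
Let $I$ be an isotopy for $g$, and let $a,s_1,s_2\in\Fix(I)$ be distinct. Suppose that a periodic point $z\notin\{a,s_1,s_2\}$ has a loop of length $n$ which is not peripheral in $S^2\setminus\{a,s_1,s_2\}$. Then $S^2$ can be identified with $\mathbb R^2/\mathcal D$ so that the quotient map $\pi$ satisfies $\pi(0)=a$ and $\pi[\frac12\mathbb Z^2]=\{a,s_1,s_2,z\}$, and $g^n$ lifts to a homeomorphism $G$ of $\mathbb R^2$ with
$$G(-p)=-G(p),\qquad G(p+v)=G(p)+Av\quad(v\in\mathbb Z^2).$$
Here $A\in\mathrm{SL}_2(\mathbb Z)$ and $|\operatorname{tr}A|>2$.
\end{up}

\begin{proof}
Relative to the four points, the mapping class of $g^n$ is obtained by pushing $z$ along its loop. A non-peripheral loop fills the thrice-punctured sphere, so this class is pseudo-Anosov by Kra's theorem \cite{kra}. Pseudo-Anosov classes of the four-times punctured sphere are induced by hyperbolic matrices; see \cite{fm}.
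\end{proof}

\subsection{Horseshoes}
The next statement combines Katok's horseshoe theorem \cite{katok} with the $su$-quadrilaterals of Buzzi, Crovisier and Sarig \cite[\S2]{bcs}. It is needed only for Theorem \ref{t2}.

\begin{up}\label{p6}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface, and let $\mu$ be an ergodic invariant probability measure with positive entropy. Then $f$ has a chaotic hyperbolic set $\Lambda$ with the following property. For every periodic orbit $O\subset\Lambda$ and every $\varepsilon>0$, there is an open disc of diameter less than $\varepsilon$ and of positive $\mu$-measure whose boundary lies in $W^s(O)\cup W^u(O)$.
\end{up}

Here $\Lambda$ is a horseshoe homoclinically related to $\mu$. The four sides of the disc approximate local Pesin manifolds. They are supplied by the inclination lemma, which applies to every periodic orbit in $\Lambda$.

\section{Continua that meet in pairs}

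This section involves no dynamics. Its model is the family of crosses $(\{t\}\times[0,1])\cup([0,1]\times\{t\})$ in the unit square.

\begin{ul}\label{l7}
Let $B_t\subset S^2$, $t\in[0,1]$, be continua such that
\begin{enumerate}
\item $\{(t,z):z\in B_t\}$ is closed,
\item $B_t\cap B_u\neq\varnothing$ for all $t$ and $u$, and
\item $\{t:z\in B_t\}$ has Lebesgue measure zero for every $z\in S^2$.
\end{enumerate}
Then $Y=\bigcup_tB_t$ contains an indecomposable continuum.
\end{ul}

\begin{proof}
By (1) and (2), $Y$ is a continuum. For compact $C\subset S^2$, let $\rho(C)$ be the measure of the closed set $\{t:B_t\cap C\neq\varnothing\}$. The function $\rho$ is monotone and subadditive, and it is continuous along decreasing sequences. By (3) and compactness, $\rho(C)\to0$ uniformly as $\operatorname{diam}C\to0$. Hence
$$d(z,z')=\inf\{\rho(P):P\text{ is a polygonal path from }z\text{ to }z'\}$$
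is a continuous pseudometric. Let $M$ be the associated compact metric space and $m:S^2\to M$ the quotient map. Open $d$-balls are path-connected. Each fiber of $m$ is a decreasing intersection of closures of such balls, so it is a continuum. Also, $m$ is constant on the closure of each component of $S^2\setminus Y$.

\medskip
\textit{Claim: $\dim M\geq2$.}
Suppose not, and put $\varepsilon=1/20$. Then $S^2$ has a finite open cover $\{U_i\}$ by sets of $d$-diameter less than $\varepsilon$, with no point in three of them. Triangulate $S^2$ so finely that $\rho(T)<\varepsilon$ for every triangle $T$, and the closed star of each vertex $v$ lies in some $U_{i(v)}$. The three vertices of a triangle then have at most two distinct indices.

Pick $z_i\in U_i$. For each vertex $v$, choose a polygonal path $P_v$ from $z_{i(v)}$ to $v$ with $\rho(P_v)<\varepsilon$. When $U_i$ meets $U_j$, choose a polygonal path $Q_{ij}$ from $z_i$ to $z_j$ with $\rho(Q_{ij})<2\varepsilon$. Do this so that $Q_{ji}=-Q_{ij}$ and $Q_{ii}=0$ as $1$-chains. For an oriented edge $e$ from $v$ to $v'$, define the cycle
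$$L_e=P_v+e-P_{v'}-Q_{i(v)i(v')}.$$
The union $|L_e|$ of these four paths has $\rho(|L_e|)<5\varepsilon$. Moreover $L_{-e}=-L_e$, and for every oriented triangle $T$,
$$\sum_{e\in\partial T}L_e=\partial T.$$
The $Q$-terms cancel here because at most two indices occur.

Take as the point at infinity some $o$ that lies in no $|L_e|$. Some $B_t$ misses $|L_e|$. Let $n(e)$ be the winding number of $L_e$ about the points of this connected set. By (2), $n(e)$ does not depend on $t$, and $n(-e)=-n(e)$.

For each triangle $T$, a single $B_t$ misses $T$ and all three sets $|L_e|$, $e\in\partial T$, since $16\varepsilon<1$. So $\sum_{e\in\partial T}n(e)$ is the winding number of $\partial T$ about a point outside $T$. This is $\pm1$ for the one triangle containing $o$, and $0$ for all others. But when the triangles are oriented coherently, these sums add up to $0$, because every edge occurs once in each direction. This contradiction proves the claim.

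\medskip
By Proposition \ref{p3}(a), $M$ contains an indecomposable continuum $K$. The set $N=m^{-1}[K]$ is a continuum, and it contains the closure of every component of $S^2\setminus Y$ that it meets. In particular $m[N\cap Y]=K$.

Suppose that $N\cap Y$ is the union of disjoint non-empty closed sets $C_1$ and $C_2$. Each component of $S^2\setminus Y$ has connected boundary. Add to $C_i$ the components in $N$ whose boundaries lie in $C_i$. The resulting sets are closed, by local connectedness of $S^2$, and they partition $N$. This is impossible, so $N\cap Y$ is a continuum. Now apply Proposition \ref{p3}(b).
\end{proof}

\section{Loops of periodic points}

\begin{ul}\label{l8}
Let $I$ be an isotopy for $g$, and let $a,s_1,s_2\in\Fix(I)$ be distinct. Let $X$ be a hereditarily decomposable invariant continuum with $a\in X$. Then every loop of every periodic point $z\in X\setminus\{a,s_1,s_2\}$ is peripheral in $S^2\setminus\{a,s_1,s_2\}$.
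\end{ul}

\begin{proof}
Suppose not, and let $\pi$, $G$ and $A$ be given by Proposition \ref{p5}. The closed set $\widetilde X=\pi^{-1}[X]$ is invariant under $G$ and $\mathcal D$. We will find an indecomposable continuum in $X$.

Choose linear coordinates $x_0,y_0$ on $\mathbb R^2$ with $x_0\circ A=\lambda x_0$ and $y_0\circ A=\lambda^{-1}y_0$, where $|\lambda|>1$. Since $\lambda$ is irrational, neither coordinate vanishes on a non-zero vector of $\mathbb Z^2$. Following Franks \cite{fra}, put
$$x=\lim_{k\to\infty}\lambda^{-k}x_0\circ G^k,\qquad y=\lim_{k\to\infty}\lambda^{-k}y_0\circ G^{-k}.$$
The maps $G-A$ and $G^{-1}-A^{-1}$ are bounded. So the limits are uniform, and $|x-x_0|,|y-y_0|\leq c$ for some constant $c$. The functions $x$ and $y$ are odd, and for $v\in\mathbb Z^2$ they satisfy
\begin{align*}
x\circ G&=\lambda x, & x(p+v)&=x(p)+x_0(v),\\
y\circ G&=\lambda^{-1}y, & y(p+v)&=y(p)+y_0(v).
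\end{align*}
Taking $p=-v/2$ shows that $(x,y)=(x_0,y_0)$ on $\frac12\mathbb Z^2$. Call a continuum in $\widetilde X$ \textbf{horizontal} if $y$ is constant on it, and \textbf{vertical} if $x$ is constant on it.

We will use two facts about the preimage of a continuum $K\subset S^2$. First, an unbounded component of $\pi^{-1}[K]$ contains continua of arbitrarily large diameter. Second, a bounded component is mapped onto $K$. Indeed, such a component is the intersection of its compact relatively open neighborhoods, and each of these is mapped onto $K$ because $\pi:\pi^{-1}[K]\to K$ is open.

Apply these facts to the component of $0$ in $\widetilde X$. Either it contains arbitrarily large continua, or it is a continuum containing a lift of $z$, which is a non-zero point of $\frac12\mathbb Z^2$. In both cases $(x,y)$ is non-constant on some continuum $C\subset\widetilde X$. After replacing $G$ with $G^{-1}$ and exchanging the coordinates if necessary, we may assume that $x$ is non-constant on $C$.

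As $k\to\infty$, the diameter of $x[G^kC]$ tends to infinity and that of $y[G^kC]$ tends to zero. Given $R>0$, take subcontinua of the sets $G^kC$ with diameter $R$. Translate them by $\mathbb Z^2$ to meet $[0,1]^2$, and pass to a Hausdorff limit. The result is a horizontal continuum of diameter $R$. So there are arbitrarily large horizontal continua.

\medskip
\textit{Case 1: $y$ is constant on every continuum in $\widetilde X$.}
Call a closed set $Z\subset X$ \textbf{long} if $\pi^{-1}[Z]$ contains arbitrarily large continua. The set $X$ is long. By the limit argument just used, the intersection of a chain of long sets is long. So there is a minimal long set $Z$.

Take continua $C_k\subset\pi^{-1}[Z]$ whose diameters tend to infinity and whose projections converge. The limit of the projections is long, by the same argument, so it equals $Z$. Thus $Z$ is a continuum, and it is clearly non-degenerate.

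Suppose that $Z=Z_1\cup Z_2$ for proper subcontinua $Z_1$ and $Z_2$. Neither is long, so every component of $\pi^{-1}[Z_i]$ is compact and is mapped onto $Z_i$. Hence $\mathcal D$ acts transitively on the components of $\pi^{-1}[Z_i]$. Altogether, the components of $\pi^{-1}[Z_1]$ and $\pi^{-1}[Z_2]$ are $\mathbb Z^2$-translates of at most four compact sets.

A sufficiently large continuum in $\pi^{-1}[Z]$ meets at least five of these components. Its union with five that it meets is a continuum in $\widetilde X$ containing points $p$ and $p+v$, where $0\neq v\in\mathbb Z^2$. But $y(p+v)-y(p)=y_0(v)\neq0$, contrary to the assumption of this case. Therefore $Z$ is indecomposable.

\medskip
\textit{Case 2: $y$ is non-constant on some continuum in $\widetilde X$.}
Using $G^{-1}$, we obtain arbitrarily large vertical continua as well. Let $L=c+1$ and $Q=\{|x_0|\leq L,\ |y_0|\leq L\}$.

Fix $t\in[0,1]$ and $\varepsilon>0$. On a horizontal continuum $y_0$ varies by at most $2c$, so a large one has a long $x_0$-projection. The $x_0$-axis has irrational slope, so every sufficiently long rectangle of height $\varepsilon$ parallel to it meets $\mathbb Z^2$. Hence some translate of a large horizontal continuum crosses the strip $|x_0|\leq L$ and has its $y$-value within $\varepsilon$ of $t$. It contains a subcontinuum that lies in the strip and joins the two sides. Letting $\varepsilon\to0$, we obtain a continuum in $\widetilde X\cap Q$ that joins the left and right sides of $Q$ and on which $y=t$.

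Let $H_t$ be the union of all such continua. In the same way, let $V_t\neq\varnothing$ be the union of all continua in $\widetilde X\cap Q$ that join the top and bottom of $Q$ and on which $x=t$. Put
$$B_t=\pi[H_t\cup V_t]\subset X.$$
Condition (1) of Lemma \ref{l7} holds by compactness of the space of subcontinua of $Q$. Every left-right continuum in $Q$ meets every top-bottom continuum in $Q$. So each $B_t$ is a continuum, and (2) holds. A point of $S^2$ has finitely many lifts $p\in Q$, and it belongs to $B_t$ only if $t\in\{x(p),y(p)\}$ for one of them. This gives (3). By Lemma \ref{l7}, $X$ contains an indecomposable continuum.
\end{proof}

\section{The direction of winding}

Throughout this section, $I$ is a maximal isotopy for $g$, and $\dom(I)$ carries a foliation given by Proposition \ref{p4}(b). We assume that $X$ is a hereditarily decomposable invariant continuum and that $a\in X\cap\Fix(I)$. Winding numbers are taken in $S^2\setminus\{a\}$.

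\begin{uobs}\label{o9}
If $z\in X\cap\dom(I)$ is periodic, then $\sigma(z,\cdot)$ does not take both of the values $1$ and $-1$.
\end{uobs}

\begin{proof}
The winding numbers of a peripheral loop about $s_1$ and $s_2$ are $(k,0)$, $(0,k)$ or $(k,k)$. Apply Lemma \ref{l8}.
\end{proof}

The following lemma is standard in the theory of transverse foliations.

\begin{ul}\label{l10}
Let $\Gamma$ be a positively transverse loop, and let $\phi$ be a leaf that meets it. There is an arc $\beta$ with endpoints $s_1,s_2\in\Fix(I)$ such that $\beta\cap\Gamma=\phi\cap\Gamma$, the loop $\Gamma$ crosses $\beta$ finitely many times and always in the same direction, and $a\notin\beta\setminus\{s_1,s_2\}$. In particular $w(\Gamma,s_1)\neq w(\Gamma,s_2)$.
\end{ul}

\begin{proof}
The function $w(\Gamma,\cdot)$ is bounded, as one sees by covering $\Gamma$ with finitely many flow boxes. Along $\phi$ it jumps in the same direction at every crossing. So $\phi$ is not closed, there are finitely many crossings, and neither end of $\phi$ accumulates on $\Gamma$.

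Let $U_1$ and $U_2$ be the components of $S^2\setminus\Gamma$ containing the two tails of $\phi$. They are distinct, and $\phi$ does not enter either of them between its first and last crossings. By the Poincar\'e--Bendixson theorem, the limit set of the tail in $U_i$ meets $\Fix(I)$ or is a closed leaf. In the second case, the side of the closed leaf that misses $\Gamma$ lies in $U_i$ and meets $\Fix(I)$. So we may choose $s_i\in U_i\cap\Fix(I)$. To form $\beta$, take a segment of $\phi$ containing all the crossings and extend it within $U_1$ and $U_2$, avoiding $a$ unless it is an endpoint.
\end{proof}

\begin{ul}\label{l11}
Let $c\in\dom(I)$ be periodic. If the orbit of a periodic point $q\in X$ passes sufficiently close to $c$, then $q\in\dom(I)$, and there exists $s\in\Fix(I)$ such that
$$\sigma(q,s)=\sigma(c,s)\neq0.$$
\end{ul}

\begin{proof}
Let $p$ be the period of $c$. Let $\gamma$ be a positively transverse loop based at $c$ and homotopic in $\dom(I)$ to the loop of $c$ of length $p$. We may assume that $q$ itself is close to $c$. Then $q\in\dom(I)$, and $g^{4p}(q)$ is also close to $c$.

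Change the two ends of $\gamma^4$ inside a flow box at $c$. This gives a positively transverse path from $q$ to $g^{4p}(q)$ which contains $\gamma^2$ as a subpath and is homotopic to the first $4p$ trajectories along the orbit of $q$. Continue with transverse paths for the following trajectories until the orbit closes up. We obtain a positively transverse loop $\Gamma$ that contains $\gamma^2$ and is homotopic in $\dom(I)$ to a loop of $q$.

Apply Lemma \ref{l10} to $\Gamma$ and a leaf that meets $\gamma$. Both $\gamma$ and $\Gamma$ cross $\beta$, always in the same direction. If $a$ is an endpoint of $\beta$, then the other endpoint is the required $s$.

Otherwise, $S^2\setminus(\beta\cup\{a\})$ is a punctured disc. The fundamental group of $S^2\setminus\{a,s_1,s_2\}$ is freely generated by a loop $u$ around $s_1$, which crosses $\beta$ once in the same direction as $\Gamma$, and a loop $\tau$ around $a$, which misses $\beta$. Orient $\tau$ so that $u\tau$ represents a loop around $s_2$. If $\Gamma$ crosses $\beta$ exactly $k$ times, then it is represented by the cyclic word
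$$u\tau^{n_1}u\tau^{n_2}\cdots u\tau^{n_k},$$
where $n_i$ is determined by the part of $\Gamma$ between the $i$th crossing and the next.

By Lemma \ref{l8}, $\Gamma$ is peripheral. The exponent sum of $u$ is $k\geq1$, so this word is conjugate to $u^k$ or to $(u\tau)^k$. There is no cancellation between its letters $u$. Hence either every $n_i$ is $0$ or every $n_i$ is $1$.

Since $\Gamma$ contains $\gamma^2$, each part of $\gamma$ between consecutive crossings is also such a part of $\Gamma$. Thus $\gamma$ and $\Gamma$ are both positive powers of $u$, or both positive powers of $u\tau$, up to conjugacy. Take $s=s_1$ in the first case and $s=s_2$ in the second.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\subsection{Proof of Theorem \ref{t1}}
A homeomorphism of the plane extends to the sphere, so we work in $S^2$. Let $\Lambda=\omega_f(x)\subset X$ be chaotic, with $x\in\Lambda$. Suppose for a contradiction that $X$ is hereditarily decomposable.

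\medskip
\textit{Choice of four points.}
Call a point \textbf{persistent} if it belongs to $\omega_{f^m}(x)$ for every $m\geq1$. Every periodic orbit $O\subset\Lambda$ contains a persistent point. Indeed, $\Lambda=\bigcup_{i<m}f^i[\omega_{f^m}(x)]$, so the finite set $O$ meets each member of the decreasing sequence $\omega_{f^{n!}}(x)$.

Choose three distinct persistent periodic points $a,b,b'$. Let $N$ be an even common multiple of their periods, and put $g=f^N$. Then $g$ preserves orientation. It is not the identity on $\Lambda$, since $\omega_f(x)$ is infinite. Periodic points are dense in $\Lambda$, so there is a persistent periodic point $c$ with $g(c)\neq c$. Let $p$ be its period under $g$.

\medskip
\textit{An isotopy with opposite windings.}
By Proposition \ref{p4}(a), there is a maximal isotopy $I$ for $g$ with $a,b,b'\in\Fix(I)$. We have $c\in\dom(I)$. By Proposition \ref{p4}(b) and Lemma \ref{l10}, the loop of $c$ of length $p$ has winding number $k\neq0$ about some $s\in\Fix(I)\setminus\{a\}$. At least one of $b$ and $b'$ differs from $s$, say $b$.

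Put $h=g^{2p}$. Run $I$ a total of $2p$ times, and then make $-k$ full rotations of the plane $S^2\setminus\{a\}$ about $s$. This is an isotopy for $h$ that fixes $a$ and $s$. Under it, $c$ winds $k$ times about $s$, while $b$ winds $-k$ times. Proposition \ref{p4}(a) gives a maximal isotopy $J$ for $h$ with the same properties. In particular $b,c\in\dom(J)$. From here on, $\sigma$ refers to $J$. We have
$$\sigma(c,s)=-\sigma(b,s)\neq0.$$

\medskip
\textit{The contradiction.}
Because $b$ and $c$ are persistent, the $h$-orbit of $x$ comes arbitrarily close to both. Choose a periodic point $q\in\Lambda$ so near $x$ that its $h$-orbit passes close enough to $b$ and to $c$ for Lemma \ref{l11}. Then $q\in\dom(J)$, and there are $s',s''\in\Fix(J)$ with
$$\sigma(q,s')=\sigma(c,s')\neq0\qquad\text{and}\qquad\sigma(q,s'')=\sigma(b,s'')\neq0.$$
Observation \ref{o9}, applied to $c$ and to $b$, gives $\sigma(c,s')=\sigma(c,s)$ and $\sigma(b,s'')=\sigma(b,s)$. Therefore $\sigma(q,s')=-\sigma(q,s'')\neq0$. This contradicts Observation \ref{o9} for $q$.\hfill$\blacksquare$

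\begin{ur}
The proof needs less than a chaotic set. It is enough that some point $x$ be a limit of periodic points of $X$, and that $\omega_f(x)$ contain periodic points of infinitely many different periods.
\end{ur}

\subsection{Proof of Theorem \ref{t2}}
In the planar case, replace $f$ with $f^2$ and modify it outside a large disc containing $X$, so that it extends to a $C^{1+\alpha}$ diffeomorphism of $S^2$. Thus we may work in $S^2$.

By the variational principle, $X$ carries an ergodic measure $\mu$ with positive entropy. Let $\Lambda$ be given by Proposition \ref{p6}, and let $O\subset\Lambda$ be a periodic orbit. There is an open disc $D$ with
$$\mu(D)>0,\qquad\operatorname{diam}D<\operatorname{diam}X,\qquad\partial D\subset W^s(O)\cup W^u(O).$$
The connected set $X$ meets $D$ and is not contained in it, so $X$ meets $\partial D$. Since $X$ is closed and invariant, it follows that $O\subset X$. Periodic orbits are dense in $\Lambda$, so $\Lambda\subset X$. Now apply Theorem \ref{t1}.\hfill$\blacksquare$

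\section{Two examples}

The first example shows that ``non-Suslinian'' cannot be improved to ``contains an indecomposable continuum'' in the theorem of \cite{lip1}.

\begin{ue}\label{e1}
\textit{The closure of a self-entwined plane ray can be hereditarily decomposable.}

Let $B$ be the Knaster buckethandle in its usual position. Its upper half is a Cantor set of semicircles centered at $(\frac12,0)$. The segment $S=\{\frac12\}\times[\frac16,\frac12]$ meets each of them once. Collapse the closure of each component of $S\setminus B$ to a point. These closures form a null sequence of disjoint arcs, so the quotient of the plane is a plane by Moore's theorem. Let $\psi$ be the quotient map restricted to $B$, and put $Y=\psi[B]$. The map $\psi$ identifies only points of a countable set $E$.

Choose a composant of $B$ that misses $E$ and the endpoint of $B$. It is a continuous one-to-one image of the real line, and each of its half-lines is dense in $B$. The image of a half-line under $\psi$ is therefore a self-entwined ray with closure $Y$.

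The image of the upper half of $B$ is connected, because every semicircle meets the arc $\psi[S\cap B]$. It is a proper subcontinuum of $Y$ with interior, so $Y$ is decomposable.

Suppose that $K\subset Y$ is indecomposable. Its composants are uncountably many, pairwise disjoint and dense in $K$. So some composant $\kappa$ misses $\psi[E]$. Every continuum in $\kappa$ lifts homeomorphically to $B$. Hence the closure of $\psi^{-1}[\kappa]$ is a subcontinuum of $B$ that is mapped onto $K$. It is not an arc, since $K$ is not locally connected. All non-degenerate proper subcontinua of $B$ are arcs, so it is $B$. Then $K=Y$, a contradiction.
\end{ue}

\begin{ue}\label{e2}
\textit{Theorems \ref{t1} and \ref{t2} fail for $C^\infty$ diffeomorphisms of $\mathbb R^3$.}

Let $h$ be an orientation-preserving $C^\infty$ diffeomorphism of $S^2$ with a Smale horseshoe $\Lambda$. Choose a smooth family of diffeomorphisms $h_r$, $r\geq0$, equal to the identity for $r\leq\frac13$ and to $h$ for $r\geq\frac23$. Let $\xi$ be a $C^\infty$ diffeomorphism of $[0,\infty)$ with $\xi(r)=r/2$ near $0$, $\xi(1)=1$, and $\xi(r)<r$ for $0<r<1$. In polar coordinates, define
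$$f(r\theta)=\xi(r)h_r(\theta).$$
This is a $C^\infty$ diffeomorphism of $\mathbb R^3$. The set $F=\{r\theta:\theta\in\Lambda,\ \frac23\leq r\leq1\}$ satisfies $F\subset f[F]$, so
$$X=\{0\}\cup\bigcup_{n\geq0}f^n[F]$$
is invariant. The set $X\setminus\{0\}$ is homeomorphic to $\Lambda\times(0,1]$, with the radius as second coordinate. Thus $X$ is a Cantor fan, which is hereditarily decomposable. It contains the chaotic set $\Lambda$, on which $f$ has positive entropy.
\end{ue}

\end{document}
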